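# Positional disorder suppresses spin-blockade magnetoresistance in organic solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ohmic magnetoresistance caused by spin blockade in a positionally disordered organic solid is analyzed with the full many-body master equation, without truncating correlations. Percolation models predict an effect proportional to $y_c$, the ratio of the critical hopping distance to the localization length. For equal site energies and Miller–Abrahams rates we find that the effect is exactly zero, for every geometry, filling and on-site repulsion. With bounded energy disorder it decays at least as $1/y_c$, up to logarithms. The bound holds for all applied and hyperfine fields and for both fast and slow hopping. In a chain the inverse law is attained, up to logarithms.

---

Fields of a few millitesla can change the resistance of a nonmagnetic organic film by several percent [1]. For unipolar transport the usual explanation is spin blockade [2]: two carriers can share a site only as a singlet, and the field controls how hyperfine precession mixes singlets with triplets. Harmon and Flatté [3,4] combined this idea with the percolation theory of hopping [5,6] by removing blocked sites from the network. For slow hopping they obtained a saturated magnetoresistance (MR) of $\frac13 y_cN_P/N$, where $N_P/N$ is the fraction of blocked sites and $y_c=r_c/a$. Dilution or stronger localization should then enhance the effect.

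Later work showed that this MR is absent in mean-field theory [7] and arises from current-induced correlations, a type of memory effect also studied in Ref. [8]. In a pair approximation, Shumilin, Kabanov and Dediu [9] found that hops to neighboring sites relax these correlations, and that an ordered system with no on-site repulsion has no MR. For spinless carriers, positional disorder alone generates no correlations at low bias [10]. Shumilin [11] derived the full hierarchy of quantum spin correlations and solved truncations of it. To our knowledge, there is no controlled result for the $y_c$ dependence of the untruncated problem.

This Letter supplies one. We bound the MR of any network by a quantity computed from ordinary resistors alone, and evaluate the bound for randomly placed sites. The trend is opposite to that of Refs. [3,4]. The bonds that limit the current typically join large clusters of much faster bonds, and these clusters dilute the spin memory.

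*Model* – Site $i$ holds $n_i=0,1,2$ electrons. Its energy is $\varepsilon_in_i$, plus $U$ if $n_i=2$. The operator $T_{ij}=\sum_\sigma c^\dagger_{j\sigma}c_{i\sigma}$ moves an electron from $i$ to $j$. It annihilates triplet pairs, which is the spin blockade.

For each bond $e=(i,j)$, each direction and each initial pair of occupations there is a Lindblad jump operator $\sqrt k\,T\Pi$, where $\Pi$ projects on those occupations. The rates $k$ obey detailed balance and equal $w_e=v_0e^{-2r_e/a}$ times a function of the energies. For Miller–Abrahams (MA) rates this function is $\min(1,e^{-\beta\Delta E})$. We assume that $\beta|\varepsilon_i-\mu|$, $\beta|U|$ and $|\ln(k/w_e)|$ are bounded by a constant $C_0$. Constants $C,c,p,P$ and $q<1$ depend only on $C_0$ unless stated otherwise, and $C,c,q$ may change from line to line.

Between hops the spins evolve under a Lindblad generator $\mathcal S$ that preserves every charge configuration and its unpolarized state. This covers precession in the applied field $H$ and in arbitrary static hyperfine fields, exchange and dipolar couplings, and on-site spin relaxation. Spin energies are negligible compared with $1/\beta$.

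Some sites are contacts, held in equilibrium with a left or a right lead. The equilibrium state is the Gibbs product $\rho=\bigotimes_i\rho_i$, and $\langle A\rangle=\mathrm{tr}\,\rho A$. An *observable* is a Hermitian operator that commutes with all $n_i$. It is *interior* if it does not act on the contacts. With $K_e=\sum k\Pi$ summed over the hops $i\to j$, detailed balance gives the dissipation form

$$\mathcal E(F,F')=\sum_e\mathcal E_e,\qquad \mathcal E_e=\mathrm{Re}\,\big\langle K_e[F,T_e]^\dagger[F',T_e]\big\rangle .\tag{1}$$

We write $\mathcal E(F)=\mathcal E(F,F)$.

Raise the chemical potential of the right lead by $\Delta\mu$. To first order the steady state is $\rho(1+\beta\Delta\mu\,F)$ with $F=n_R+f$, where $n_R$ counts the electrons on the right contacts and $f$ is interior. Stationarity means that $\mathcal E(f',F)=\langle f'\mathcal Sf\rangle$ for every interior $f'$. The conductance, in units of $\beta$ times the squared electron charge, is

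$$G=\mathcal E(n_R,F)=\mathcal E(F)-\langle f\mathcal Sf\rangle\ge\mathcal E(F).$$

If $\mathcal S^\dagger f'=0$ and $F'=n_R+f'$, then $\mathcal E(F',F)=G$. The Schwarz inequality then gives

$$G\le\mathcal E(F').\tag{2}$$

Let $G_0$, $G_{\rm flip}$ and $G_{\rm MA}$ be the minima of $\mathcal E(n_R+f')$ over all interior observables, over functions of the charges, and over linear functions of the charges, respectively. The first is the conductance with no spin dynamics, and the second is its limit for instantaneous spin relaxation. The third is the conductance of the resistor network $g_e=\langle K_eT_e^\dagger T_e\rangle$, where $cw_e\le g_e\le Cw_e$. These are versions of the Varadhan–Spohn variational formula [12]. For every field and every spin dynamics we thus have $G_0\le G\le G_{\rm flip}\le G_{\rm MA}$, so

$$|\mathrm{MR}|=\Big|\frac{G(H=0)}{G(H)}-1\Big|\le\frac{\delta}{1-\delta},\qquad \delta\equiv1-\frac{G_0}{G_{\rm MA}}.\tag{3}$$

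Two geometric quantities control $\delta$. At unit bias the resistor network has potentials $\phi_i$, voltages $V_e=\phi_j-\phi_i$ and currents $I_e=g_eV_e$. Bond $e$ dissipates the share $s_e=I_eV_e/G_{\rm MA}$ of the heat, and $\sum_es_e=1$.

The *list* of site $i$ starts with $i$ and repeatedly adds the outside site reached by the fastest available bond, as in invasion percolation [13]. Ties are broken by a fixed ranking. To let lists continue forever, we attach to each contact an infinite chain of copies of itself, with infinitely fast bonds. Interior observables commute with hops along these chains. For $e=(i,j)$, let $m_e\ge1$ be the largest $m$ such that the first $m$ sites on the lists of $i$ and $j$ are disjoint and are reached through bonds with $w\ge m^Pw_e$. The constant $P$ is fixed below.

Our results follow. An overbar denotes a disorder average.

**Theorem 1.** For equal site energies, MA rates and any $U\ge0$, $\delta=0$ on every network and at every filling.

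**Theorem 2.** If at most $z\ell^3$ bonds lie within $\ell$ steps of any bond, for all $\ell\ge1$, then

$$\delta\le Cz^2\sum_e\frac{s_e}{m_e}.\tag{4}$$

**Theorem 3.** Let the sites be Poisson distributed in a cube, with independent, identically distributed energies and hopping between all pairs. In units of $N^{-1/3}$, let the side be an integer $L\ge\max(y_c,3)$, and let the contacts be the sites within distance 1 of two opposite faces. Averaged over samples and uniformly over site densities between $N$ and $2N$,

$$\overline\delta\le\frac{C(\ln L)^C}{y_c}.\tag{5}$$

**Theorem 4.** On a network as in Theorem 2, let the $\ln w_e$ be independent, with probability densities whose logarithms have slope at most $1/\lambda$ in magnitude, where $\lambda\ge2$. Then $\overline\delta\le C(\ln\lambda)^2/\lambda$, with $C$ depending on $z$ but not on the sample size.

**Theorem 5.** Take an infinitely long chain with MA rates, $U\ge0$, two different alternating site energies, and independent $\ln w_e$ uniform on an interval of large width $Y$. Suppose spins relax instantly at zero field, while at high field the joint distribution of the $S_i^z$ is conserved between hops. Then $c/Y\le\mathrm{MR}_{\rm sat}\le C(\ln Y)^2/Y$, with constants depending also on the energy offset.

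The rest of this Letter proves these statements.

*The case of equal site energies* – Define

$$\Phi_e(f)=g_e^{-1}\big\langle K_eT_e^\dagger[f,T_e]\big\rangle=g_e^{-1}\,\mathrm{tr}\,f\,[T_e,\rho K_eT_e^\dagger],$$

so that $\Phi_e(n_j)=1$. Let $F_{\rm MA}=\sum_i\phi_in_i$. Kirchhoff's law gives $\sum_eI_e(u_j-u_i)=0$ for any numbers $u_i$ that vanish on the contacts. Hence, for interior $f$,

$$\mathcal E(F_{\rm MA}+f)=G_{\rm MA}-2\sum_eI_eR_e+\mathcal E(f),\qquad R_e=u_j-u_i-\Phi_e(f).\tag{6}$$

By detailed balance, $g_e\Phi_e(f)=-\langle fJ_e\rangle$, where $J_e$ is the operator for the net hopping rate from $i$ to $j$. Under the assumptions of Theorem 1, $J_e$ equals $w_e$ for occupations $(1,0)$ and $(2,1)$, and $2w_e$ for $(2,0)$. For $(1,1)$ the rate in each direction is $2w_ee^{-\beta U}$ times the singlet projector, and the two directions cancel. Therefore

$$J_e=w_e(n_i-n_j).$$

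Setting $f=n_j$ gives $g_e=w_e\,\mathrm{Var}\,n$. For interior $f$ with $\langle f\rangle=0$, the choice $u_i=\langle fn_i\rangle/\mathrm{Var}\,n$ makes every $R_e$ zero. Thus $G_0=G_{\rm MA}$, which proves Theorem 1. ∎

The theorem includes the setting of Ref. [3], which has equal energies and $U=0$. The site-removal argument fails there because a triplet blocks both directions equally, and an unblocked pair would carry no net current either.

*The case of unequal site energies* – To prove Theorem 2 we construct $u_i$ for which $R_e$ is small. Fix an interior $f$. We need three tools.

(i) *Long hops.* Let $\|A\|^2=\langle A^\dagger A\rangle$ and $\nabla_{st}=\|[f,T_{st}]\|+\|[f,T_{ts}]\|$. For a bond $b$, Eq. (1) gives $\nabla_b^2\le C\mathcal E_b(f)/w_b$. Multiplication by a hop on either side is bounded in this norm, because one hop changes a Boltzmann weight by a bounded factor. Since $T_{st}=[T_{kt},T_{sk}]$ for distinct sites, the Jacobi identity gives $\nabla_{st}\le C(\nabla_{sk}+\nabla_{kt})$. Repeatedly bisecting a path of $\ell$ bonds from $s$ to $t$ yields

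$$\nabla_{st}\le C\ell^p\sum_{b\in\rm path}\nabla_b .\tag{7}$$

This is a quantum form of the moving-particle lemma [14].

(ii) *Dual norm.* With $|W|^2=\mathrm{tr}\,W^\dagger\rho^{-1}W$, the Schwarz inequality gives

$$\big|\mathrm{tr}\,f[T_{st},W]\big|\le|W|\,\nabla_{st}.\tag{8}$$

This norm is multiplicative over sites. The part of $\rho$ belonging to an event $\mathcal A$ about the occupations has norm $\Pr(\mathcal A)^{1/2}$.

(iii) *Characters.* For a $2\times2$ matrix $\xi$, let $\Gamma(\xi)$ act on each site as $1$, $\xi$ and $\det\xi$ on states with 0, 1 and 2 electrons. Skew Howe duality [15] states that, on a finite set of sites, the operators commuting with all $T_{st}$ (including $T_{ss}=n_s$) are the linear combinations of the $\Gamma(\xi)$.

For an operator $\tau$ on sites drawn from two disjoint sets $A$ and $B$, define $\chi_\tau(\xi,\zeta)=\mathrm{tr}\,\tau\,\Gamma_A(\xi)\Gamma_B(\zeta)$. Taking orthogonal complements under the trace pairing gives two facts:

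- If $\chi_\tau(\xi,\xi)\equiv0$, then $\tau=\sum_{s,t}[T_{st},\kappa_{st}]$ for some operators $\kappa_{st}$.
- If $\chi_\tau(\xi,\zeta)\equiv0$, only pairs $s,t$ in the same set are needed.

We use these on at most 16 sites, so the $\kappa_{st}$ are bounded by $C$ times the size of $\tau$. Characters multiply over sites. In $A$, an empty site contributes $1$, the spin operator $|b\rangle\langle a|$ contributes $\xi_{ab}$, and $\rho_k$ contributes a quadratic polynomial $Z_k(\xi)$ with $Z_k(1)=1$.

Now define $u_i$ as the mean change of $f$ when an unpolarized electron is added, in the state $\rho$, to the first empty site on the list of $i$. It vanishes on contacts. Sites are empty independently, each with probability at least $c$.

*A rough bound.* Let $\mathcal A$ be an event specifying which sites other than $i,j$ are empty. We claim that the part of $R_e$ coming from $\mathcal A$ is at most

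$$C\Pr(\mathcal A)^{1/4}\sum_{b:\,w_b\ge w_e}q^{|b-e|}\,\nabla_b,\tag{9}$$

where $|b-e|$ is the number of steps between the bonds. For the term $\Phi_e$ this follows from Eq. (8).

For $u_j-u_i$, let $k$ and $l$ be the first empty sites on the two lists. If $k=l$ there is no contribution. Consider the cluster formed by $e$ and the higher-ranked bonds connected to it. Neither list leaves this cluster before exhausting it, and afterwards they coincide. So if $k\ne l$, both sites lie in the cluster. If their larger list position is $\ell$, they are joined by at most $2\ell$ bonds, all with $w_b\ge w_e$ and $|b-e|\le\ell$.

The two final states differ by $\frac12[T_{kl},\Pi T_{kl}^\dagger]$ on these two sites, where $\Pi$ projects on $(n_k,n_l)=(1,0)$. The event in question has probability at most $\min(\Pr(\mathcal A),Cq^\ell)$. Applying Eqs. (7) and (8) and summing over $k,l$ gives Eq. (9).

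*A sharper bound.* Put $m=m_e$, and let $A$ and $B$ be the first $m$ sites on the two lists. Except with probability $Cq^m$, each list has at least six empty sites in positions $2,\dots,\lfloor m/2\rfloor$. We use Eq. (9) for the exception.

Otherwise, condition on the positions of the first six such sites on each list, and call this a pattern. There are at most $\ell^{12}$ patterns whose largest position is $\ell$, and each has probability at most $Cq^\ell$. Let $\Sigma$ consist of $i$, $j$ and the twelve empty sites. Given the pattern, $R_e$ is the trace of $f$ against a bounded operator $\psi$ on $\Sigma$, times the conditional product state of the other sites.

The added electron lands on $i$ if it is empty, and otherwise on the next empty site. In both cases it multiplies the character by $\frac12\mathrm{tr}\,\xi$. Hence

$$\chi_\psi=\tfrac12Z_i(\xi)Z_j(\zeta)\,(\mathrm{tr}\,\zeta-\mathrm{tr}\,\xi)-\chi_e(\xi,\zeta),$$

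where $\chi_e$ is the character of the two-site operator that defines $\Phi_e$.

This polynomial has degree at most 5. It vanishes at $\xi=\zeta$, because $\Gamma(\xi)$ commutes with $T_e$. Its gradient vanishes at $\xi=\zeta=1$, because spin-rotation symmetry and $\Phi_e(n_j)=1$ give $\partial\chi_e/\partial\zeta_{ab}=\delta_{ab}/2$ there. Expand it in the entries of $\xi-1$ and $\zeta-\xi$. Every monomial then contains an entry of $\zeta-\xi$ and at least one more factor, so

$$\chi_\psi=\sum_{ab}\big[(\xi-1)_{ab}\,Q_{ab}+(\zeta-1)_{ab}\,Q'_{ab}\big].\tag{10}$$

Here $Q_{ab}$ and $Q'_{ab}$ have bounded coefficients and degree at most 4, and they vanish at $\xi=\zeta$.

Choose $k\in A$ and $k'\in B$ at the same list position beyond $m/2$. Their states are unaffected by the pattern. The traceless operator $\tau^{ab}=|b\rangle\langle a|-\delta_{ab}|0\rangle\langle0|$ has character $(\xi-1)_{ab}$ on $k$. The polynomial $Q_{ab}Z_k(\xi)$ has degree at most 6. It is therefore the character of a bounded operator $\iota_k^{ab}$ on $\Sigma$: put each factor of each monomial on a different one of the twelve sites, and leave the rest empty. Define $\iota'^{ab}_{k'}$ from $Q'_{ab}Z_{k'}(\zeta)$ in the same way. By Eq. (10),

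$$\psi\otimes\rho_k\otimes\rho_{k'}=\sum_{ab}\big[\iota_k^{ab}\otimes\tau_k^{ab}\otimes\rho_{k'}+\iota'^{ab}_{k'}\otimes\rho_k\otimes\tau_{k'}^{ab}\big]+\psi_0,\qquad\chi_{\psi_0}\equiv0.$$

By (iii), $\psi_0$ is a sum of commutators with hops inside $A$ or inside $B$. By Eqs. (7) and (8) it contributes at most $C\Pr(\text{pattern})^{1/2}m^p\sum'\nabla_b$, where $\sum'$ runs over the bonds that build $A$ and $B$.

Each $\iota$ is a sum of commutators $[T_{st},\kappa]$ with $s,t\in\Sigma$, and for these pairs $\nabla_{st}\le C\ell^p(\nabla_e+\sum'\nabla_b)$. Now average over the $m/2$ or more choices of $k$. The operators $\kappa\otimes\tau_k$, completed by the states of the remaining sites, are orthogonal in the dual norm for different $k$, because $\mathrm{tr}\,\tau_k=0$. Their average thus gains a factor $Cm^{-1/2}$. The same holds for $k'$. The sum over patterns converges, and we obtain

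$$|R_e|\le Cm^{-1/2}\nabla_e+Cm^p{\sum}'\nabla_b+Cq^m\sum_{b:\,w_b\ge w_e}q^{|b-e|}\nabla_b.\tag{11}$$

The bonds in $\sum'$ have $w_b\ge m^Pw_e$ and $|b-e|\le m$. Take $P=2p+9$ and use $I_e^2\le Cw_es_eG_{\rm MA}$. Then

$$|I_eR_e|\le C\Big(\frac{s_eG_{\rm MA}}{m_e}\Big)^{1/2}\sum_b\frac{\mathcal E_b(f)^{1/2}}{(1+|b-e|)^4}.$$

The kernel $(1+|b-e|)^{-4}$ is symmetric with row sums at most $Cz$, so its operator norm is at most $Cz$. Consequently

$$\Big(\sum_e|I_eR_e|\Big)^2\le Cz^2G_{\rm MA}\,\mathcal E(f)\sum_e\frac{s_e}{m_e}.$$

Inserting this in Eq. (6) and minimizing over $\mathcal E(f)$ proves Theorem 2. ∎

For the applications, let $W_m$ be the total heat share of the bonds with $m_e<m$. For any power of two $M$,

$$\sum_e\frac{s_e}{m_e}\le\frac1M+\sum_{m=2,4,\dots,M}\frac{2W_m}{m}.\tag{12}$$

*The case of random positions* – A small cluster carries current only if two of its outgoing bonds are both nearly critical. We show that this coincidence is rare even when bonds are weighted by their heat. The method of local modification follows the spirit of Ref. [16].

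Set $N=v_0=1$, so that $w=e^{-\lambda r}$ with $\lambda=2/a$ a fixed multiple of $y_c$. We may assume that $L$ is large and $\lambda\ge(\ln L)^3$, since otherwise Eq. (5) is trivial. We write $\lesssim$ for inequality up to a factor $C(\ln L)^C$. A quantity is *negligible* if it is smaller than every power of $1/L$.

*Typical samples.* Except with negligible probability, a configuration $\omega$ has three properties:

- Every unit cell has at most $\ln L$ sites.
- Each contact layer, and every cube of side $\ln L$, has at least $\ln L$ sites.
- No path of bonds shorter than a small constant $r_0$ spans a distance $L/10$.

The first two follow from Poisson tail bounds and the third from counting paths. The consequences drawn below survive the insertion or removal of a bounded number of sites. Other samples contribute negligibly to our averages, because all quantities involved are bounded by powers of $L$ and of the number of sites.

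Let $r^*$ be the smallest length for which bonds no longer than $r^*$ connect the leads. Then $r_0\le r^*\le5\ln L$. A path and a cut give $|\ln G_{\rm MA}+\lambda r^*|\le C\ln L$. Deleting bonds longer than $\Lambda=10\ln L$ cannot raise $G_0$ and changes $G_{\rm MA}$ by a negligible fraction. We delete them, and Theorem 2 then applies with $z\lesssim1$. Since $|V_e|\le1$ and $|I_e|\le G_{\rm MA}$,

$$s_e\le L^Ce^{-\lambda|r_e-r^*|}.\tag{13}$$

*Reduction to a coincidence.* Put $\theta=(\ln L)^2/\lambda$, so that $e^{-\lambda\theta}$ is negligible. Let $t$ be the multiple of $\theta$ with $t\le r^*<t+\theta$. Call a bond *short* if $r<t-3\theta$, *long* if $r>t+3\theta$, and *critical* otherwise. By Eq. (13) we need only consider $e=(i,j)$ with $|r_e-t|\le2\theta$.

Let $m_e<m\le2\lambda$. Short bonds are faster than $e$ by a factor $e^{\lambda\theta}>m^P$, so there are two possibilities.

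In the first, short bonds join $i$ to $j$. Then $|V_e|$ is at most a sum of terms $G_{\rm MA}/g_b$ over short bonds, and $s_e$ is negligible.

In the second, one end, say $i$, lies in a short-bond cluster $A$ that has fewer than $m$ sites and contains neither $j$ nor a contact. Suppose all critical bonds leaving $A$ end at $j$. Their voltages then equal $V_e$ up to the sum just mentioned. By Kirchhoff's law their total current is at most the sum of $g_b$ over long bonds. Again $s_e$ is negligible.

Up to a negligible error, $W_m$ therefore comes from clusters $A$ with two outgoing critical bonds $(i,j)$ and $(i',l)$, where $j\ne l$.

*Inserting sites.* Let $\Psi=\ln\max(G_{\rm MA},e^{-\lambda L})$. It never decreases when a site is added. For a Poisson process of density $n$ we use the Mecke formula, its iterates, and the associated derivative formula [17]:

$$\overline{\sum_{x\in\omega}X(x,\omega)}=n\!\int\!dx\;\overline{X(x,\omega+x)},\qquad \frac{d\overline\Psi}{dn}=\int\!dx\;\overline{\Psi(\omega+x)-\Psi(\omega)}.$$

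The site energies are averaged along with the positions. Since $|\Psi|\lesssim\lambda$ on typical samples, the integral of $d\overline\Psi/dn$ over $1\le n\le2$ is $\lesssim\lambda$.

Set $d=r_0/10$ and divide each unit cell into small cubes of diameter below $d/4$. The *net* of a cell $\alpha$ consists of one uniformly placed site in each small cube of $\alpha$ and of its neighbors. Let $\Delta_\alpha(\omega)$ be the mean increase of $\Psi$ when this net is inserted.

By the Mecke formula, inserting a uniformly placed site in a small cube multiplies the probability law by the ratio of that cube's population to its mean. This factor is $\lesssim1$. Inserting the net one site at a time therefore gives

$$\int_1^2dn\sum_\alpha\overline{\Delta_\alpha}\lesssim\lambda.\tag{14}$$

Once the net of $\alpha$ is present, a further site $x\in\alpha$ changes $\Psi$ negligibly. To see this, use the old potentials as a trial function, and give $x$ the potential of the net site in its small cube. This is admissible also when $x$ is a contact.

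No bond carries more current than $G_{\rm MA}$. So every site within $d$ of $x$ differs from $x$ in potential by at most $CG_{\rm MA}e^{2\lambda d}$. For any more distant site $y$, there is a net site $x'$ within $d$ of $x$ with $|x'-y|\le|x-y|-d/2$. Splitting the voltage from $x$ to $y$ at $x'$, the added dissipation is at most

$$L^C\big(G_{\rm MA}^2e^{4\lambda d}+G_{\rm MA}e^{-\lambda d/2}\big).$$

This is a negligible fraction of $G_{\rm MA}$, because $G_{\rm MA}\le L^Ce^{-10\lambda d}$.

*Counting coincidences.* Apply the Mecke formula to $j$ and $l$, and let $\omega$ now denote the sample without them. The set $A$ is still a short-bond cluster of $\omega$. Let $\alpha$ and $\alpha'$ be the cells of $j$ and $l$, and let $\Delta_{\alpha\alpha'}(\omega)$ be the mean increase of $\Psi$ when both nets are inserted. Concavity of $\ln G_{\rm MA}$ in $g_e$ gives, up to a negligible error,

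$$s_e\le\Psi(\omega+j+l)-\Psi(\omega)\le\Delta_{\alpha\alpha'}.$$

The same bound shows that inserting $j$ and $l$ lowers $r^*$ by at most $(\Delta_{\alpha\alpha'}+C\ln L)/\lambda$. So $t$ can take at most $C(1+\Delta_{\alpha\alpha'})$ values.

For given $t,i,i'$, each of $j$ and $l$ is confined to a spherical shell of volume at most $C\theta$ inside its cell. The number of choices of $i$ and $i'$ is $\lesssim1$. Since also $s_e\le1$, and $(1+\Delta)\min(1,\Delta)\le2\Delta$, we obtain up to a negligible term

$$\overline{W_m}\lesssim\theta^2\;\overline{\sum_{\alpha\sim\alpha'}\Delta_{\alpha\alpha'}}.\tag{15}$$

Here $\alpha\sim\alpha'$ means that, for some value of $t$, a contact-free short-bond cluster of fewer than $m$ sites comes within $\Lambda$ of both cells. Such a cluster is an initial segment of the list of each of its sites. Each cell therefore has $\lesssim m$ partners.

Write $\Delta_{\alpha\alpha'}$ as $\Delta_\alpha(\omega)$ plus the mean of $\Delta_{\alpha'}(\omega')$, where $\omega'$ is $\omega$ with the net of $\alpha$ inserted. The first term contributes $\lesssim m\sum_\alpha\overline{\Delta_\alpha}$ to the sum in Eq. (15).

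For the second term, note that a list is unchanged by the net until it comes within $\Lambda$ of it. So in $\omega'$, some list starting within $\Lambda$ of $\alpha'$ still comes within $2\Lambda$ of $\alpha$ in its first $m$ sites. For given $\alpha'$ and a given configuration, $\lesssim m$ cells $\alpha$ satisfy this weaker condition. Replacing the law of $\omega'$ by the Poisson law costs a factor $\lesssim1$. The second term thus obeys the same bound as the first.

Equations (14) and (15) now give $\int_1^2dn\,\overline{W_m}\lesssim m\theta^2\lambda\lesssim m/\lambda$. Equations (4) and (12), with $\lambda\le M<2\lambda$, prove Theorem 3. ∎

*The case of independent bonds* – When each bond has its own random overlap, the dependence on sample size can be removed. Let $K=(P+5)\ln(2\lambda)$ and $m\le2\lambda$. Call $b\ne e$ *fast*, *matched* or *slow* according to whether $\ln(w_b/w_e)$ lies above, inside or below $[-K,K]$.

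From each end of $e$, explore the cluster of fast bonds one bond at a time. Stop on collecting $m$ sites, reaching a contact, or running out of bonds. At most $Cm$ bonds are examined. If $m_e<m$, one of the following occurs:

1. A path of at most $2m$ fast bonds joins the ends of $e$.
2. One cluster has fewer than $m$ sites and no contact, and all its outgoing bonds except $e$ are slow.
3. A matched bond is examined.

In the first two cases, Kirchhoff's voltage and current laws respectively give $s_e\le Cme^{-K}\sum_{|b-e|\le2m}s_b$. These cases contribute at most $Cm^4e^{-K}\le C/\lambda$ to $W_m$.

For the third case, fix all rates except $w_b$. Whether $b$ is examined does not depend on $w_b$. By Cramer's rule, $V_e=a_1/a_3$ and $G_{\rm MA}=a_2/a_3$, where the $a$'s are affine in $g_b$ and $a_2,a_3>0$. Thus

$$\sqrt{s_e/g_e}=\frac{|a_1|}{\sqrt{a_2a_3}}$$

is a convex function of $g_b$ divided by a positive concave one. Its sublevel sets are intervals. For any value $x$ of $\ln w_b$, it follows that $s_e\ge s_e(x)$ on at least one of the two half-lines starting at $x$.

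The density $\pi$ of $\ln w_b$ changes by a bounded factor over a distance $\lambda$. Hence $s_e(x)\pi(x)\le(C/\lambda)\int s_e\pi$. Integrating over the matched window, and summing over the examined bonds and then over $e$, gives $\overline{W_m}\le CmK/\lambda$. Equations (4) and (12) prove Theorem 4. ∎

*The saturated magnetoresistance of a chain* – Write $w_e=v_0e^{-Yx_e}$ with $x_e$ uniform on $[0,1]$. The current is the same on all bonds, so $s_e\propto1/g_e$. Under this weight $1-x_e$ has mean $O(1/Y)$, and the other bonds remain independent.

For $m_e<m$, one of the $2m$ nearest bonds must have $x>x_e-P\ln m/Y$. In a long chain, therefore, $W_m\le Cm\ln m/Y$. Equations (3), (4) and (12) give the upper bound of Theorem 5, and in particular $\delta\to0$.

For the lower bound, cut the chain into segments at the bonds with $x_e>1-1/Y$. Select every third such bond, and keep it if its two adjacent segments $A$ and $B$ have at most $4Y$ sites in total. By the law of large numbers, the kept bonds carry a heat share of at least $c$.

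Let $X_e=S_A^zS_B^z$ be the product of the total spins of the two segments. It commutes with all hops except those on $e$ and on the two neighboring cuts. The $X_e$ are thus mutually orthogonal under $\mathcal E$, and $\mathcal E(X_e)\le CYg_e$.

For any function $F$ of the charges, tracing out the other spins gives $\mathcal E(F,X_e)=\mathcal E_e(F,S_i^zS_j^z)$. Since $S_i^zS_j^z=-\frac14$ in a singlet,

$$\mathcal E(F_{\rm MA},X_e)=\tfrac14V_e(\gamma_j-\gamma_i),$$

where $\gamma_j$ and $\gamma_i$ are the equilibrium frequencies of the hops $(1,1)\to(0,2)$ and $(1,1)\to(2,0)$. Unequal site energies give $|\gamma_j-\gamma_i|\ge cg_e$.

Let $F_{\rm flip}$ be the minimizer that defines $G_{\rm flip}$. The Schwarz inequality gives

$$|\mathcal E(F_{\rm flip},X_e)|\ge c|I_e|-C\big[g_e\,\mathcal E_e(F_{\rm flip}-F_{\rm MA})\big]^{1/2}.$$

Moreover $\mathcal E(F_{\rm flip}-F_{\rm MA})=G_{\rm MA}-G_{\rm flip}\le\delta G_{\rm MA}$. At high field, Eq. (2) admits the trial function $F_{\rm flip}+\sum_ea_eX_e$. Optimizing the coefficients $a_e$ yields

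$$G(\infty)\le G_{\rm flip}-\sum_e\frac{\mathcal E(F_{\rm flip},X_e)^2}{\mathcal E(X_e)}\le G_{\rm flip}-\frac{c-C\delta}{Y}\,G_{\rm MA}.$$

The zero-field conductance is $G_{\rm flip}$ and $\delta\to0$, so $\mathrm{MR}_{\rm sat}\ge c/Y$. This proves Theorem 5. It also shows that the power of $m_e$ in Eq. (4) cannot be raised. ∎

These results concern ohmic transport by spin-conserving hops, in the limit of strong positional disorder at fixed filling and fixed energy disorder. We have not estimated the constants or the lineshape. We have no matching lower bound in three dimensions, where the decay may be faster than $1/y_c$. Strong bias and variable-range hopping are not covered.

The dilution experiment proposed in Ref. [3] would distinguish the two predictions. At low bias and fixed filling, the site-removal theory has the MR grow as the active molecules are spread out, whereas Eq. (5) requires it ultimately to vanish. A large MR that persists under dilution would point to strong energy disorder, high bias or bipolar transport.
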